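\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[main]{Corollary}
\newcommand\pf{\noindent{\em Proof.}~~}
\newcommand\ggen[1]{\langle #1\rangle}
\newcommand\F{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\Aut{{\rm Aut}}
\newcommand\Out{{\rm Out}}
\title{Finite 6-Transposition Groups and the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Sakuma's theorem the product of two Majorana involutions has order at most $6$, so the groups of Majorana theory are $6$-transposition groups, as is the Monster itself. Using the classification of finite simple groups, we determine all finite groups with trivial soluble radical which are generated by a conjugacy class of $6$-transpositions. This extends Fischer's theorem from $3$ to $6$. In the almost simple case the class either belongs to one of a few families built from transpositions, root elements and reflections, or it is inherited from the class $2A$ of the Monster. It follows that the sporadic composition factors of finite groups with a Majorana representation are precisely the sporadic groups involved in the Monster, other than the Thompson group.
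\end{abstract}

\section{The Monster and $6$-transpositions}

A normal set $D$ of involutions in a group is a set of {\em $n$-transpositions} if $st$ has order at most $n$ for all $s,t\in D$. B.~Fischer \cite{f} classified the finite groups with trivial soluble radical generated by a class of $3$-transpositions, and discovered three sporadic groups in doing so. The Baby Monster $B$ is generated by $4$-transpositions, and the class $2A$ of the Monster $M$ consists of $6$-transpositions \cite{c}.

Majorana theory \cite{iv} derives the last property from axioms. A {\em Majorana algebra} is a commutative real algebra with a positive-definite associating form which satisfies the Norton inequality. A {\em Majorana axis} is a primitive idempotent of length $1$ whose adjoint has eigenvalues in $\{1,0,\frac14,\frac1{32}\}$ and obeys the fusion rules of a $2A$-axis in the Monster algebra. Negating the $\frac1{32}$-eigenspace gives an automorphism, the {\em Majorana involution} of the axis. A group generated by such involutions is said to have a {\em Majorana representation}. By a theorem of S.~Sakuma \cite{sak,ipss}, Majorana involutions are $6$-transpositions.

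Majorana representations have mostly been studied one group at a time, as A.~E.~Brouwer and A.~A.~Ivanov did for $U_3(5)$ in \cite{bi}. Behind this work is the question of which groups Sakuma's theorem allows, and how many of them are explained by the Monster. The known classifications assume more than the bound $6$. M.~Aschbacher \cite{a} forbids the orders $4$ and $6$. F.~G.~Timmesfeld \cite{ti} forbids $6$ and requires $(st)^2\in D$ when $st$ has order $4$. The papers \cite{am,kms,msw} treat certain groups with three generators; see also the survey \cite{gs}. We impose no such conditions.

Call $(G,D)$ a {\em section of $(M,2A)$} if some subgroup $H$ of $M$ maps onto $G$ in such a way that the image of $H\cap 2A$ contains $D$.

\begin{main}\label{one}
Let $S$ be a non-abelian finite simple group and $t\in\Aut(S)$ an involution. Then $t^S$ is a set of $6$-transpositions if and only if $(S,t)$ is isomorphic to a pair in Table~$1$ or Table~$2$. For every pair in Table~$2$, $(S\ggen t,t^S)$ is a section of $(M,2A)$.
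\end{main}

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
& $S$ & $t$\\
\hline
1 & $A_n$ & one transposition, or two disjoint ones\\
2 & Chevalley or Steinberg group, $q\in\{2,4\}$ & long root element\\
& $Sp_{2n}(q)$, $F_4(q)$, $q\in\{2,4\}$ & short root element\\
3 & $\Omega^\pm_{2n}(q)$, $q\in\{2,4\}$ & transvection\\
4 & $U_n(2)$, $Sp_{2n}(2)$, $\Omega_{2n}^\pm(2)$ & product of two commuting transvections\\
5 & $P\Omega^\eps_n(q)$, $n\ge3$, $q\in\{3,5,9\}$ & reflection\\
6 & $L_n(3)$, $U_n(3)$, $U_n(5)$, $n\ge 3$ & reflection\\
7 & $PSp_{2n}(3)$, $n\ge3$; $F_4(3)$ & reflection\\
8 & $P\Omega^\eps_n(3)$, $n\ge5$ & negation of an anisotropic plane\\
\hline
\end{tabular}

\medskip
Table 1. The families.

\bigskip
\begin{tabular}{|l|l|}
\hline
$S$ & $t$\\
\hline
$A_{10}$, $A_{12}$ & cycle type $2^5$, $2^6$, respectively\\
$L_2(11)$ & inner\\
$L_3(4)$, $Sp_4(4)$ & field automorphism\\
$U_6(2)$, ${}^2E_6(2)$ & outer, centralizing $Sp_6(2)$, $F_4(2)$, respectively\\
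$Sp_8(2)$, $\Omega_{10}^-(2)$ & $a_4$\\
$F_4(2)$, ${}^2E_6(2)$, ${}^2F_4(2)'$ & $(\tilde A_1)_2$, $2A_1$, $2A$, respectively\\
\hline
$M_{11}$, $M_{23}$, $M_{24}$, $J_2$, $McL$, $Suz$, $Co_3$, $Co_1$, $He$, $HN$, $M$ & $2A$\\
$M_{12}$, $M_{22}$, $Co_2$, $Fi_{23}$, $B$ & $2A$, $2B$\\
$HS$, $Fi_{24}'$ & $2A$, $2C$\\
$Fi_{22}$ & $2A$, $2B$, $2D$\\
\hline
\end{tabular}

\medskip
Table 2. The exceptions.
\end{center}

The parameters in Table~1 are those for which $S$ is simple. In row~7 a reflection is an involution negating a non-degenerate plane, or having centralizer $Spin_9(3)$. The names of unipotent classes are explained in Section~2, and the other class names are those of the ATLAS \cite{atlas}.

\begin{main}\label{two}
Let $G$ be a finite group with trivial soluble radical, generated by a class $D=t^G$ of involutions. Then $D$ consists of $6$-transpositions if and only if one of the following holds.
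\begin{itemize}
\item[{\rm (a)}] $G=S\ggen t$ with $(S,t)$ as in Theorem~$\ref{one}$.
\item[{\rm (b)}] $G=S.S_3$, where $S$ is $L_3(4)$, $U_6(2)$ or ${}^2E_6(2)$ and $t$ is an outer involution from Table~$2$.
\item[{\rm (c)}] $S=P\Omega_8^+(q)$, $t$ is a transvection or a reflection, and either $G=S.S_3$ with $q\in\{2,3,4,5,9\}$ or $G=S.S_4$ with $q\in\{3,5\}$.
\item[{\rm (d)}] $G$ is generated by the conjugates of the transposition $t=(12)$ in $H\wr S_k$, where $H\in\{A_5,A_6\}$ and $k\ge2$, or $H\in\{S_5,S_6\}$ and $k\ge3$.
\item[{\rm (e)}] $G$ is a subdirect product of $k\ge2$ almost simple $3$-transposition groups $(G_i,D_i)$, it contains the product of their socles, and $D\subseteq D_1\times\dots\times D_k$.
\item[{\rm (f)}] $G$ consists of the elements of $(P\Omega_8^+(3).S_4)^k$, $k\ge2$, whose coordinates have the same image in $S_4$, and every coordinate of $t$ is a reflection.
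\end{itemize}
\end{main}

\begin{cor}\label{three}
Every non-abelian composition factor of a finite group with a Majorana representation appears in Table~$1$ or Table~$2$. A sporadic group occurs as such a factor if and only if it is involved in the Monster and is not the Thompson group.
\end{cor}

Unlike the theorems of Fischer, Aschbacher and Timmesfeld, ours depend on the classification of finite simple groups. Many entries of the tables are familiar, and the point is their completeness. The sporadic entries can also be extracted from character tables or from the suborbit computations in \cite{bbhr,rt,tay}; we deduce them from subgroup structure. We do not describe the possible soluble radicals, nor decide which of the listed groups themselves have Majorana representations.

\section{On the simple groups}

Let an involution $t$ act on a group $L$. The elements $tt^g$, $g\in L$, will be called {\em products}. We say that $t$ is {\em good} on $L$ if all products have order at most $6$, and {\em bad} otherwise. If $t$ is bad on an invariant subgroup or quotient, then it is bad on $L$. Every element of odd order inverted by $t$ is a product.

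Write a simple group of Lie type in characteristic $p$ as $S=\bar G^F/Z(\bar G^F)$, with $\bar G$ simple and simply connected and $F$ a Steinberg endomorphism. The Tits group is treated separately. The sign $\eps=\pm$ distinguishes untwisted and twisted forms. We quote the following facts.

\begin{itemize}
\item[(P1)] Up to conjugacy, an involution of $\Aut(S)$ is either {\em algebraic}, that is, induced by an involutory algebraic automorphism $\theta$ of $\bar G$ commuting with $F$, or of {\em field type}, that is, induced by a Steinberg endomorphism $\sigma$ with $\sigma^2=F$ \cite[2.5.1, 4.9.1]{gls}.

\item[(P2)] Let $p$ be odd. Then $K=\bar G^\theta$ is connected \cite{st}. The maximal tori $A$ among those inverted by $\theta$ are conjugate under $K$. The roots of $A$ form an irreducible root system $\Phi$, possibly non-reduced, with Weyl group $N_K(A)/C_K(A)$ \cite{r}. The involutions are classified as in characteristic $0$ \cite{sp}. Up to isogeny and isomorphism, $\Phi$ has rank $1$ exactly for
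$$(SO_n,SO_{n-1}),\quad (SL_n,GL_{n-1}),\quad (Sp_{2n},Sp_2\times Sp_{2n-2}),\quad (F_4,B_4).$$
It has type $B_2$ for $(SO_n,SO_2\times SO_{n-2})$, $n\ge5$, and $(Sp_8,Sp_4\times Sp_4)$. It has type $BC_2$ for $(SO_{10},GL_5)$, $(E_6,D_5T_1)$ and, with $n\ge5$, for $(SL_n,S(GL_2\times GL_{n-2}))$ and $(Sp_{2n},Sp_4\times Sp_{2n-4})$. In all other cases $\Phi$ contains $A_2$.

\item[(P3)] Let $p=2$ and let $t$ be an involution of {\em rank} $r=\dim[V,t]$ in $SL(V)$, $SU(V)$, $Sp(V)$ or $O(V)$. Then $t$ is supported on a summand of dimension $2r$, non-degenerate if there is a form. In the first two groups its class is determined by $r$. In the last two it is determined by $r$ and by whether $(v,v^t)=0$ for all $v$. If this identity holds, $t$ has {\em type} $a_r$; it is then an involution of rank $r/2$ in a Levi subgroup $GL_m(q)$, where $m$ is the Witt index \cite{as}.

\item[(P4)] For $p=2$ the involution classes of the exceptional groups are as follows \cite{as,ls}. There is one in ${}^2B_2(q)$. There are two in ${}^2F_4(q)$, meeting the Levi subgroups ${}^2B_2(q)$ and $SL_2(q)$. In $G_2(q)$ and ${}^3D_4(q)$ they are the long and the short root elements. In $F_4(q)$ there are four, represented by the four classes of the Levi subgroup $Sp_6(q)$; the class $(\tilde A_1)_2$ contains the products of two commuting transvections. In $E_6^\eps(q)$, $E_7(q)$ and $E_8(q)$ they are the classes $kA_1$ of products of root elements for $k$ orthogonal simple roots of $\bar G$, with $k\le3$, $4$, $4$, respectively. There is one class for each $k$, except that $E_7$ has two for $k=3$.

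\item[(P5)] For $p=2$ the graph involutions of $SL_n^\eps(q)$, $n\ge3$, are represented by $g\mapsto Jg^{-T}J$. Here $J=I$, or $n=2m$ and $J$ interchanges two blocks of size $m$ (the {\em symplectic} class). Those of $\Omega^\eps_{2n}(q)$ lie in $O^\eps_{2n}(q)$, up to triality. The group $E_6^\eps(q)$ has two classes of graph involutions. They induce the two classes above on a Levi subgroup of type $A_5$, and the one centralizing $F_4(q)$ induces the symplectic class \cite[\S19]{as}, \cite[4.9.2]{gls}.

\item[(P6)] In a Chevalley or Steinberg group with $q$ even, two long root elements either have product of order dividing $4$ or lie in a subgroup $SL_2(q)$. By the special isogeny, the same holds for short root elements of $Sp_{2n}(q)$ and $F_4(q)$ \cite{as,ti}.

\item[(P7)] The non-abelian simple $\{2,3,5\}$-groups are $A_5$, $A_6$ and $U_4(2)$. The last has elements of order $9$. Hence $A_5$ and $A_6$ are the only non-abelian finite simple groups with no element of order greater than $6$.

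\item[(P8)] The Monster has a subgroup $A_{12}$ in which the cycle types $2^2$, $2^6$, $2^4$, $3$, $5$, $7$ belong to the classes $2A$, $2A$, $2B$, $3A$, $5A$, $7A$, respectively \cite[Table~3]{bi}.
\end{itemize}

Subgroups, centralizers, character values and orders of lifts in sporadic groups are taken from \cite{atlas} and \cite[Table~5.3]{gls}.

\section{Transpositions and reflections}

\begin{lem}\label{double}
If $a,b,c,d$ belong to a set of $3$-transpositions and $[a,b]=[c,d]=1$, then $abcd$ has order at most $6$.
\end{lem}

\pf The four elements generate a quotient of a Coxeter group whose diagram is a subgraph of the square with consecutive vertices $a,c,b,d$. A proper subgraph has type $A_4$, $A_3A_1$, $A_2^2$, $A_2A_1^2$ or $A_1^4$, and its Coxeter element has order $5$, $4$, $3$, $6$ or $2$. The full square gives $Q:S_4$, where $Q$ is the root lattice, and $(abcd)^2\in Q$. The translations by roots are conjugate, generate $Q$, and are products of two reflections. So the image of $Q$ has exponent at most $3$.~\qed

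An anisotropic plane over $\F_3$ has an orthonormal basis, and orthogonal reflections in vectors of one norm are $3$-transpositions. Thus Lemma~\ref{double} and (P6) show that rows 1--4 and 8 of Table~1 are good.

\begin{lem}\label{alt}
A product $t$ of $k$ disjoint transpositions is good on $A_n$ if and only if $k\le2$ or $n=2k\le12$.
\end{lem}

\pf If $2k<n$, then $t$ inverts a $(2k+1)$-cycle. If $2k=n$, the union of two perfect matchings consists of cycles of lengths $2k_i$, and their product has order ${\rm lcm}(k_i)$. Every partition $(k_i)$ of $k$ arises, so $t$ is good exactly when $k\le6$.~\qed

The class $2^4$ of $A_8$ consists of the transvections of $L_4(2)$. The automorphisms of $A_6$ will be treated as those of $L_2(9)$.

Now let $q$ be odd. Consider the Jordan algebra of all operators on $\F_q^n$, or of the self-adjoint operators on an orthogonal, unitary or symplectic space, or the $27$-dimensional Albert algebra. Assume its degree is at least $3$. Let $T$ be the trace form, normalized by $T(e,e)=1$ for a primitive idempotent $e$. The {\em reflection} $r_e$ is the automorphism
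$$r_e(x)=x-4\,e\circ x+4T(e,x)e,$$
and it determines $e$. In the classical cases it is conjugation by $1-2e$.

\begin{lem}\label{jordan}
Let $e,f$ be primitive idempotents, $c=T(e,f)$ and $\mu+\mu^{-1}=4c-2$. If $c\ne0,1$, then $r_er_f$ has the same order as $\mu$. Its order divides $p$ if $c=1$, and $2p$ if $c=0$.
\end{lem}

\pf Put $e_0=e$, $e_1=f$ and $e_{i+1}=r_{e_i}(e_{i-1})$. Then $r_{e_0}r_{e_n}=(r_er_f)^n$, so the required order is the period of the sequence. The element $z=(e_i-e_{i+1})^2$ is fixed by $r_{e_i}$ and $r_{e_{i+1}}$, hence does not depend on $i$. The formula for a reflection becomes
$$e_{i+1}+e_{i-1}=(4c-2)e_i+2z.$$
The sequence is therefore annihilated by $(X-1)(X-\mu)(X-\mu^{-1})$, which gives the upper bounds. Since $T(e_0,z)=1-c$, the recurrence also gives $4T(e_0,e_i)-2=\mu^i+\mu^{-i}$. So $e_n=e_0$ implies $\mu^n=1$.~\qed

\begin{lem}\label{refl}
A reflection is good on $S$ if and only if it appears in rows $5$--$7$ of Table~$1$, or is an inner involution of $L_2(7)$ or $L_2(11)$.
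\end{lem}

\pf In the orthogonal case the $S$-class consists of the reflections in vectors of the same norm as a given vector $v$, and $c$ runs through the squares of $\F_q$. Write $c=\kappa^2$ and $2\kappa=\lambda+\lambda^{-1}$. Then $\mu=\lambda^2$, so the orders of $\mu$ are the divisors of $(q\pm1)/2$. If $c=0$ the reflections commute. Distinct reflections with $c=1$ exist exactly when $v^\perp$ is isotropic. Hence we need $q\le11$, and $p\le5$ unless $v^\perp$ is an anisotropic plane. For $q=7,11$ the latter case is the inner class of $\Omega_3(q)\cong L_2(q)$.

In the other cases $S$ is transitive on primitive idempotents and every $c\in\F_q$ occurs. So the order $q+1$ occurs, and we need $q\le5$. For $q=3$ all orders are at most $6$. The same holds for unitary groups with $q=5$, because there $c=0$ implies that the reflections commute. The remaining algebras contain the algebra of $3\times3$ matrices, in which $e=E_{11}$ and $f=E_{12}+E_{22}$ give the order $2p$. This excludes $q=5$.~\qed

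The involutions of $L_2(7)\cong L_3(2)$ appear in row~2.

\section{An upper bound}

We now bound the size of $t$ by finding tori which consist of products.

If $t$ is algebraic and $p$ is odd, let $A$ and $\Phi$ be as in (P2). By Lang's theorem we may take $A$ to be $F$-stable. Except in Ree groups, $F$ acts on the character group $X$ of $A$ as $q\psi$ with $\psi\in\Aut(\Phi)$. If $t$ is of field type, let $A$ be a $\sigma$-stable maximal torus and $\Phi$ the root system of $\bar G$. Unless $\sigma$ is of Suzuki--Ree type, write its action on $X$ as $-q\psi$. In either case let $W$ be the Weyl group of $\Phi$. Every prime dividing $|Z(\bar G^F)|$ divides $q^2-1$.

\begin{lem}\label{torus}
For every $w\in W\psi$ there is a subgroup of $\bar G^F$, isomorphic to $X/(qw-1)X$ and contained in a conjugate of $A$, whose image in $S$ consists of products. If $t$ is of field type, every element of $\bar G^F$ inverted by $\sigma$ maps to a product.
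\end{lem}

\pf Let $t$ be algebraic. Since $K$ is connected and realizes $W$, Lang's theorem gives a $K$-conjugate $A_w$ of $A$ on which $F$ acts as $qw$. Any $x\in A_w^F$ can be written as $a^2=\theta(a)^{-1}a$ with $a\in A_w$. The solutions of $\theta(g)^{-1}g=x$ form the coset $Ka$. This coset is $F$-stable, so it contains an element of $\bar G^F$.

Let $t$ be of field type and $\sigma(x)=x^{-1}$. By Lang's theorem $x=\sigma(g)^{-1}g$ for some $g\in\bar G$, and $\sigma(x)=x^{-1}$ says that $\sigma^2(g)=g$. So $x$ maps to a product. Apply this to the elements inverted by $\sigma$ in a torus on which it acts as $-qw$.~\qed

\begin{lem}\label{bound}
Suppose that $t$ is good.
\begin{itemize}
\item[{\rm (i)}] If $\Phi$ contains $A_2$, then $q=2$, $\Phi$ is $A_2$, $A_3$ or $A_4$, and $W\psi=-W$.
\item[{\rm (ii)}] If $\Phi$ is $B_2$ or $BC_2$, then one of the subgroups in Lemma~$\ref{torus}$ is cyclic of order $q^2+1$, and $q\le3$.
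\end{itemize}
\end{lem}

\pf (i) We look for $w\in W\psi$ with an eigenvalue of order $3$. If $\psi\in W$, take an element of order $3$. If $\psi\notin W$ and $\Phi=D_r$, $r\ge4$, take a triality, or a $3$-cycle times the sign change of a fourth coordinate. Otherwise $W\psi=-W$ and $\Phi$ is $A_r$ or $E_6$. If $\Phi$ contains $A_5$, take the negative of a $6$-cycle. In the three remaining cases the negative of a $3$-cycle has an eigenvalue of order $6$.

Thus $\det(qw-1)$ is divisible by $q^2+q+1$, or by $q^2-q+1$ in the last three cases. These numbers are not divisible by $9$. Their prime divisors other than $3$ are at least $7$ and do not divide $q^2-1$. So there is a product of order at least $7$ unless the number in question is $3$.

(ii) Take $w$ to be a rotation of order $4$. Then $X/(qw-1)X\cong\mathbb Z[i]/(qi-1)$ is cyclic of order $q^2+1$. Its odd part embeds in $S$, and has order greater than $6$ for $q\ge4$.~\qed

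\section{Odd characteristic and field automorphisms}

We shall need some elements of order $9$. Let $N$ be the standard regular nilpotent element of $\mathfrak{sp}_4(3)$ or $\mathfrak{so}_5(3)$, with entries $\pm1$ on the superdiagonal. Then $u(N)=(1+N)(1-N)^{-1}$ is an isometry of order $9$, and it is inverted by $d={\rm diag}(1,-1,1,\dots)$.

\begin{lem}\label{odd}
Let $p$ be odd and let $t$ be good and algebraic. Then $t$ is as in Lemma~$\ref{refl}$ or in row~$8$ of Table~$1$.
\end{lem}

\pf The involutions of ${}^2G_2(q)$, $q\ge27$, lie in subgroups $L_2(q)$ and are bad by Lemma~\ref{refl}. In the other groups, Lemma~\ref{bound} shows that either $\Phi$ has rank $1$, or $q=3$ and $\Phi$ is $B_2$ or $BC_2$.

We go through the lists in (P2), viewing a group as orthogonal when the pair is listed that way. For type $D_4$ the class of $\theta$ singles out one of the three $8$-dimensional modules, and $F$ preserves this module because it preserves the class. When the two eigenspaces of $\theta$ on the natural module have different dimensions, each is rational. Hence in rank~$1$ the involution $t$ is a reflection. The same is true in $F_4(q)$, which has one class with centralizer of type $B_4$.

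Let $q=3$ and $\Phi=BC_2$. It suffices to show that the cyclic group of order $10$ in Lemma~\ref{bound} meets the centre trivially. This is clear for $E_6$. In the other three cases $\theta$ acts non-trivially on two commuting root subgroups $SL_2$ with disjoint supports in the natural module, and inverts a maximal torus in each. We may take $A$ to be the product of these tori. Its element with parameters $\lambda,\mu$ has eigenvalues $\lambda^{\pm1}$, $\mu^{\pm1}$ and $1$, so it is central only if $\lambda=\mu=1$. Thus $t$ is bad.

Let $q=3$ and $\Phi=B_2$. In the orthogonal case $t$ negates a non-degenerate plane. If the plane is hyperbolic, then $t$ acts as $d$ on a non-degenerate $5$-space and is bad. Otherwise we are in row~8.

There remain two classes in $PGSp_8(3)$. They are represented by similarities $t$ of trace $0$ and multiplier $m=\pm1$ with $t^2=m$. Write the module as the tensor product of a symplectic $4$-space and an orthogonal plane. The matrix $d$ has multiplier $-1$ on the first factor. So the two classes are represented by $d\otimes s$, where $s={\rm diag}(1,-1)$ in a hyperbolic basis, or $s$ is a rotation of order $4$ of an anisotropic plane. Both invert $u(N)\otimes1$ and are bad.~\qed

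\begin{lem}\label{field}
Let $t$ be good and of field type. Then either $t$ is a reflection or transvection acting on $L_2(q^2)\cong\Omega_4^-(q)$, or $t$ is a field automorphism of $L_3(4)$ or $Sp_4(4)$.
\end{lem}

\pf Suppose first that $\sigma$ is of Suzuki--Ree type, so that $S$ is $Sp_4(Q)$ with $Q\ge8$, $G_2(Q)$ or $F_4(Q)$. Here $-1\in W$. So the proof of Lemma~\ref{torus} shows that the products contain a copy of every maximal torus of $\bar G^\sigma$. There are cyclic tori of orders
$$Q+\sqrt{2Q}+1,\qquad Q+\sqrt{3Q}+1,\qquad Q^2+Q+1+(Q+1)\sqrt{2Q},$$
respectively, all at least $7$.

Otherwise Lemma~\ref{bound} applies. Type $A_1$ gives the first alternative, and we are left with the field automorphisms of $L_3(4)$, $L_4(4)$, $L_5(4)$, $Sp_4(4)$ and $PSp_4(9)$. In $SL_4(4)$ the negative of a $3$-cycle gives, in Lemma~\ref{torus}, an element of order $9$ with eigenvalues $\zeta,\zeta^{-2},\zeta^4,\zeta^{-3}$. This excludes $L_4(4)$ and $L_5(4)$. In $Sp_4(9)$ the field automorphism inverts $u(iN)$, where $i^2=-1$, and this element has order $9$.~\qed

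\section{Characteristic $2$}

\begin{lem}\label{classical}
Let $t$ be as in {\rm (P3)}. If $t$ is good, then it appears in rows $1$--$4$ of Table~$1$, or it has type $a_4$ in $Sp_8(2)$ or $\Omega_{10}^-(2)$.
\end{lem}

\pf Suppose that $t$ has rank $r$ and is not of type $a_r$. Consider
$$O_2^\pm(q^r)\le O_{2r}^\pm(q)\le Sp_{2r}(q)\le SL_{2r}^\eps(q).$$
The involutions of the dihedral group on the left have rank $r$ and are not of type $a_r$. By (P3), $t$ therefore inverts an element of odd order $q^r\mp1$. No non-trivial power of that element is scalar, since $t$ centralizes scalars. Hence $q^r\le4$.

For $r=1$ we obtain rows 2 and 3. For $r=q=2$ we obtain row~4, unless $S=L_n(2)$. In $L_4(2)\cong A_8$ the involutions of rank $2$ are the double transpositions. For $n\ge5$ the product
$$(1+E_{12}+E_{34})(1+E_{23}+E_{45})$$
has a Jordan block of size $5$, and so has order $8$.

Now let $t$ have type $a_r$, and apply what we have proved to the Levi subgroup in (P3). Either $r=2$ and $q\le4$, which is row~2, or $r=4$, $q=2$ and the Witt index is $4$. In the latter case $S$ is $Sp_8(2)$, $\Omega_{10}^-(2)$ or $\Omega_8^+(2)$. In the last group triality takes $t$ to row~4.~\qed

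\begin{lem}\label{graph}
A good graph involution of $L_n^\eps(q)$ or $E_6^\eps(q)$, $q$ even, either acts as a transvection on $L_4^\eps(q)\cong\Omega_6^\eps(q)$ with $q\le4$, or appears in Table~$2$.
\end{lem}

\pf For $n=4$ use Lemma~\ref{classical}: the symplectic class consists of the transvections of $O_6^\eps(q)$, and the other class has rank $3$.

Let $J=I$ in (P5). Then $t$ induces a graph involution on a subgroup $SL_3^\eps(q)$, where there is only one class of these. It inverts a cyclic torus of order $q^2+\eps q+1$. For $\eps=+$ this is seen from the trace form on $\F_{q^3}$. For $\eps=-$ it is seen from the map $x\mapsto x^{q^3}$ on the unitary space $\F_{q^6}$. The image of the torus in $L_3^\eps(q)$ has order at least $7$, unless $\eps=-$ and $q=2$. In that case $n\ge4$, and $t$ is bad on a subgroup $SU_4(2)$.

Let $t$ be symplectic and $n=2m\ge6$. For $x\in SL_m^\eps(q)$ and $g={\rm diag}(x,1)$ we have $tt^g={\rm diag}(x,x^T)$. So $L_m^\eps(q)$ has no element of order greater than $6$, and by (P7) it is $U_3(2)$. The assertion for $E_6^\eps(q)$ follows from the case $n=6$ and (P5).~\qed

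\begin{lem}\label{exc}
A good inner involution of an exceptional group in characteristic $2$ appears in row~$2$ of Table~$1$ or in Table~$2$.
\end{lem}

\pf We use (P4) and Lemma~\ref{classical}. For $q\ge8$ the involutions of $SL_2(q)$ and ${}^2B_2(q)$ invert elements of order $q-1$. This excludes root elements for $q\ge8$ and the Suzuki and Ree groups, apart from the Tits group. The latter contains $L_2(25)$, so one of its two classes is bad; its class $2A$ is shown to be good in Lemma~\ref{sections}, and it has no outer involutions.

Short root elements of ${}^3D_4(q)$ lie in $SL_2(q^3)$. The group $G_2(4)$ contains $L_2(13)$, so its short root elements are bad. For $F_4(q)$ apply Lemma~\ref{classical} to $Sp_6(q)$.

In types $E_6$, $E_7$, $E_8$ each class $kA_1$ with $k\ge3$ meets a Levi subgroup of type $A_5$ or $A_5A_1$, in an element of rank $3$ on the factor $A_5$. So it is bad. In the untwisted groups $2A_1$ contains an involution of rank $2$ in $SL_5(q)$, which is bad. In ${}^2E_6(q)$ it contains one of rank $2$ in $SU_6(q)$, which forces $q=2$.~\qed

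\section{Sections of the Monster}

We begin with an observation on double covers. Let an involution $z$ centralize a non-abelian simple subgroup $L$, and let $y\in L$ be bad on $L$. Then $yz$ is also bad on $L$. In a double cover the lifts of $z$ centralize those of $L$, so
$$(\tilde y\tilde z)^2=\tilde y^2\tilde z^2.\eqno(*)$$

\begin{lem}\label{co}
The classes $2B$ and $2C$ of $Co_1$ are bad.
\end{lem}

\pf The class $2C$ contains the fixed-point-free involutions of $M_{24}$, which lie in $L_2(23)$ and invert elements of order $11$. The class $2B$ is the only one lifting to elements of order $4$ in $2\cdot Co_1$, and an element $z$ of it centralizes $G_2(4)$. Take $y$ bad in $G_2(4)$. By $(*)$, one of $y$ and $yz$ lies in $2B$.~\qed

\begin{lem}\label{sections}
The pairs in Table~$2$ and in Theorem~$\ref{two}${\rm (b)} are sections of $(M,2A)$. In particular they are good.
\end{lem}

\pf We start from the subgroup $A_{12}$ in (P8).

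(1) The class $2^6$ gives the entry for $A_{12}$. It meets the subgroup $S_{10}$ in the class $2^5$, and $M_{12}$ in the class $2A$.

(2) The centralizer in $M$ of $(12)(34)(56)(78)$ is $2^{1+24}.Co_1$. It contains the $2A$-involutions $(12)(9,10)$ and $(12)(9,11)$, whose product has order $3$. They map to good involutions of $Co_1$, which lie in $2A$ by Lemma~\ref{co}.

That class is the image of the involutions with trace $\pm8$ on the Leech lattice. By the characters of the standard embeddings it accounts for the listed classes of $Co_2$, $Co_3$, $McL$, $HS.2$, $Suz$ and $J_2$, and for the class $1^82^8$ of $M_{24}$. The latter contains the remaining listed classes of the Mathieu groups, the involutions of $L_2(11)<M_{11}$, and the field automorphisms in $L_3(4):S_3$.

(3) Let $z=(12)(34)$, with centralizer $2\cdot B$. A $2A$-involution $x\ne z$ in this centralizer maps to the class $2A$ or $2B$ of $B$ according as $xz$ lies in $2A$ or $2B$. The two cases are represented by $(12)(56)$ and $(56)(78)$.

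(4) Double transpositions occur in $C_M(5A)=5\times HN$ and $C_M(7A)=7\times He$. The centralizer orders of $10A$ and $14A$ in $M$ identify their class as $2A$ in both $HN$ and $He$. The field automorphisms in $Sp_4(4):2<He$ centralize elements of order $5$, so they too lie in $2A$.

(5) We have $N_M(\ggen{(123)})=3\cdot Fi_{24}$. The group $Fi_{24}$ has four classes of involutions and contains an $S_{10}$ generated by Fischer's transpositions. Products of one or two disjoint transpositions are good on $Fi_{24}$ by Lemma~\ref{double}, and products of three or four are bad by Lemma~\ref{alt}. Parity shows that they represent all four classes. The $2A$-involutions $(12)(45)$ and $(45)(67)$ of $M$ therefore map onto the two good classes.

Inside this $S_{10}$ put $a=(12)$, $b=(34)$, $c=(56)$. The normalizers in $Fi_{24}$ of $\ggen a$, $\ggen{a,b}$ and $\ggen{a,b,c}$ have quotients $Fi_{23}$, $Fi_{22}:2$ and $U_6(2):S_3$. This gives the classes $2A$ and $2B$ of $Fi_{23}$ and $Fi_{22}$. The element $(13)(24)$ induces outer involutions on $Fi_{22}$ and $U_6(2)$. The first lies in $2D$, because it centralizes $\Omega_8^+(2)$ in the subgroup $S_4\times\Omega_8^+(2):S_3$ of $Fi_{24}$. The second is symplectic by Lemma~\ref{graph}.

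(6) The normalizer in $M$ of $\ggen{(12)(34),(13)(24)}$ is $2^2\cdot{}^2E_6(2):S_3$. The element $(12)(56)$ induces an outer involution, which centralizes $F_4(2)$ by Lemma~\ref{graph}. The element $(56)(78)$ induces an inner involution having a product of order $5$. By (P6) and the proof of Lemma~\ref{exc} its class is $2A_1$.

Consider the subgroups $Sp_8(2)<\Omega_{10}^-(2)$ and $F_4(2)$ of ${}^2E_6(2)$. Their classes $a_4$ and $(\tilde A_1)_2$ consist of products of root elements of $E_6$ for two orthogonal roots, so they lie in $2A_1$. Finally, the class $2A$ of the Tits group contains the involutions of ${}^2B_2(2)<Sp_4(2)<F_4(2)$. These are products of two commuting transvections, so they lie in $(\tilde A_1)_2$.~\qed

\begin{lem}\label{spor}
If $S$ is sporadic, every class of involutions of $\Aut(S)$ missing from Table~$2$ is bad.
\end{lem}

\pf The listed classes are good. So if just one inner class is missing, it suffices to find an inner involution inverting an element of odd order at least $7$, and likewise for outer classes. Table~3 lists all these cases, with a subgroup containing such an involution.

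\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
Inner & Subgroup & Outer & Subgroup\\
\hline
$M_{24}$ & $L_2(23)$ & $M_{12}$, $M_{22}$, $HS$ & $11:10$\\
$J_2$, $Suz$ & $L_3(2):2$ & $J_2$ & $U_3(3):2$\\
$HS$, $Co_3$, $Co_2$ & $S_8$ & $McL$ & $U_3(5):2$\\
$Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $HN$, $M$ & $S_{10}$ & $He$ & $7:6$\\
$He$ & $L_2(16)$ & $HN$ & $S_{12}$\\
$J_3$, $Th$ & $L_2(19)$ & $Fi_{24}'$ & $S_{10}$\\
$J_1$, $O'N$ & $19:6$ & $J_3$ & $19:18$\\
$Ly$ & $67:22$ & $O'N$ & $31:30$\\
\hline
\end{tabular}

\medskip
Table 3. Cosets with one bad class.
\end{center}

In the six remaining cases two classes are missing.

{\em $B$.} The class $2C$ is the only one lifting to elements of order $4$ in $2\cdot B$, and $z\in2C$ centralizes $F_4(2)$. Take $y$ bad in $F_4(2)$. By $(*)$ the bad involutions $y$ and $yz$ are not conjugate.

{\em $Ru$.} The involutions of the subgroups $L_2(29)$ and ${}^2B_2(8)$ are bad. The former centralize elements of order $7$, so they lie in $2B$. The latter are squares, whereas a $2B$-involution is not a square in its centralizer $2^2\times{}^2B_2(8)$.

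{\em $J_4$.} The inner and outer involutions of $U_3(11):2$ are bad by Lemma~\ref{odd}. They centralize, respectively, a central and a non-central subgroup of order $11$ of a Sylow subgroup $11^{1+2}$. These subgroups are not conjugate in $J_4$. Involution centralizers in $J_4$ have Sylow $11$-subgroups of order $11$, so the two involutions are not conjugate either.

{\em $Suz.2$.} The outer classes $2C$ and $2D$ have centralizers $2\times J_2.2$ and $2\times M_{12}.2$. A field automorphism in $G_2(4):2$ is bad by Lemma~\ref{field} and centralizes an element of order $7$, so $2C$ is bad. Take $z\in2C$, and $y$ in the class $2B$ of the subgroup $J_2$ centralizing $z$. This subgroup lifts to $2\cdot J_2$ in $2\cdot Suz.2$, where $\tilde y$ has order $4$. By $(*)$ the bad involution $yz$ is not conjugate to $z$.

{\em $Fi_{22}.2$.} Use $S_4\times\Omega_8^+(2):S_3<Fi_{24}$ and the notation of step (5) above, with $z=(13)(24)$. Let $y_3,y_4\in O_8^+(2)$ be products of three and four commuting transvections, of ranks $3$ and $4$. Both are bad on $\Omega_8^+(2)$ by Lemma~\ref{classical}. The transvections are Fischer transpositions, so $zy_4$ and $zay_3$ lie in the double cover $C_{Fi_{24}'}(ab)=2\cdot Fi_{22}.2$. Their squares are $1$ and $ab$. Their images are therefore non-conjugate bad outer involutions.~\qed

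By (P1) and the classification of finite simple groups, all pairs $(S,t)$ have now been considered. This proves Theorem~\ref{one}.

\section{From the socle to the group}

\begin{lem}\label{almost}
Theorem~$\ref{two}$ holds when $G$ is almost simple.
\end{lem}

\pf Let $S$ be the socle and let $t$ be good. The group $G/S$ is generated by the class of the image of $t$. If it is a $2$-group, then $G=S\ggen t$. For the outer involutions in the tables, $\Out(S)$ is a $2$-group unless $S$ is $U_n(5)$, $L_3(4)$, $U_6(2)$, ${}^2E_6(2)$ or $P\Omega_8^+(q)$. For $U_n(5)$ the image of $t$ lies in the cyclic group of diagonal automorphisms, so it is central. For the next three groups its conjugates generate $S_3$, and Lemma~\ref{sections} gives (b).

Let $S=P\Omega_8^+(q)$, and call transvections reflections too. We use the description of triality in \cite{k}. The conjugates of $t$ in $\Aut(S)$ are the reflections of the three $8$-dimensional modules. For $q$ even they form three $S$-classes, corresponding to the transpositions of $S_3\le\Out(S)$. For $q$ odd they form six, corresponding to the transpositions of $S_4\le\Out(S)$; disjoint transpositions correspond to the two classes of norms in one module.

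The subgroup $\Omega_7(q)$ centralizing a reflection of one module acts on each of the other two through its spin representation. There it is transitive on the non-singular points of each class of norms. Consequently two reflections of different modules are conjugate in $\Aut(S)$ to two standard graph automorphisms, and their product has order $3$. So $S.S_3$ occurs whenever $t$ is good.

In $S.S_4$ we must also multiply reflections of one module from different classes. Then $c$ in Lemma~\ref{jordan} is zero or an arbitrary non-square. The resulting orders are $2,4$ for $q=3$ and $2,4,6$ for $q=5$, and they include $8$ for $q=9$.~\qed

\begin{lem}\label{fourfive}
Let $t$ be good on $S$. If $t^S$ is not a set of $3$-transpositions, then some product has order $4$ or $5$.
\end{lem}

\pf It suffices to find such a product in a section. In Table~1, the order $5$ occurs for double transpositions, for $q=4$ and in row~4 (inside $O_2^-(4)$), and in row~8 (Lemma~\ref{bound}). Over $\F_2$, a root element which is not a symplectic or unitary transvection lies in a subgroup $L_3(2)$, which gives the order $4$. Rows 5--7 are covered by the proof of Lemma~\ref{refl}.

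In the upper part of Table~2, the field automorphism of $L_3(4)$ inverts $1+E_{12}+E_{23}+\omega E_{13}$, where $\omega\in\F_4\setminus\F_2$. This is a product of order $4$ by Lemma~\ref{torus}. The two graph involutions give the order $4$ by the proof of Lemma~\ref{graph}. The other entries give the order $5$, by Lemmas~\ref{alt} and \ref{bound} or inside a subgroup $A_5$ or ${}^2B_2(2)$.

For the sporadic classes we follow the proof of Lemma~\ref{sections}. Those of $J_2$ and $Suz$ meet $U_3(3)$, and that of $He$ contains the field automorphisms of $Sp_4(4)$. The outer classes of $M_{22}$ and $HS$ contain field automorphisms of $L_3(4)$. The classes $2A$ of $Co_2$ and $2D$ of $Fi_{22}$ induce the graph involution of Table~2 on a section $U_6(2)$, and $2A$ of $B$ induces that of ${}^2E_6(2)$. Every other class, apart from Fischer's transpositions, contains the involutions of a subgroup $A_5$. For the Mathieu and Leech lattice groups it lies in $L_2(11)$, and for the others it is generated by double transpositions.~\qed

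{\em Proof of Theorem~$\ref{two}$.} Let $D$ consist of $6$-transpositions. The socle $N=L_1\times\dots\times L_k$ of $G$ is a product of non-abelian simple groups and has trivial centralizer. By Lemma~\ref{almost} we may assume that $k\ge2$.

Suppose first that $t$ interchanges $L_1$ and $L_2$. For $g\in L_1$ the product $tt^g$ has the same order as $g$, so $L_1$ is $A_5$ or $A_6$ by (P7). If $t$ acted non-trivially on $L_3\times\dots\times L_k$, that group would contain a product of prime order. Combining it with one of order $5$ or $3$ in $L_1\times L_2$ would give an order at least $10$. So every element of $D$ interchanges two factors and centralizes the rest. Every factor is moved and $D$ is a single class, so $G$ induces the full symmetric group on the factors.

Identify the factors by means of elements of $D$, so that $S_k\le G\le\Aut(L_1)\wr S_k$. Let $d_{ij}(\alpha)$ map $L_i$ to $L_j$ by $\alpha$ and $L_j$ to $L_i$ by $\alpha^{-1}$, fixing the other factors elementwise. Then $D$ consists of all $d_{ij}(\alpha)$ with $\alpha$ in some set $H$, where $L_1\subseteq H\subseteq\Aut(L_1)$. If $k=2$, then $G/N$ is a $2$-group generated by one class, and so $H=L_1$. If $k\ge3$, conjugating $d_{12}(\alpha)$ by $d_{23}(\beta)$ gives $d_{13}(\alpha\beta)$, so $H$ is a group. In both cases the orders of products in $D$ are the element orders of $H$, together with $2$ and $3$. Since $PGL_2(9)$ and $M_{10}$ have elements of order $8$, we obtain precisely (d).

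Suppose now that $t$ normalizes every factor. Then $G$ is a subdirect product of the almost simple groups $G_i=G/C_G(L_i)$, and products in different $L_i$ can be chosen independently. Each $L_i$ contains a product of order $2$ by Glauberman's $Z^*$-theorem, and one of odd prime order by the Baer--Suzuki theorem. Hence none contains a product of order $5$, each contains one of order $3$, and none contains one of order $4$. By Lemmas~\ref{fourfive} and \ref{almost}, each $G_i$ is a $3$-transposition group or is $P\Omega_8^+(3).S_4$. If the latter group does not occur we have (e), where indeed all orders divide $6$.

Finally let $G_1=P\Omega_8^+(3).S_4$. Call two of its reflections {\em opposite} if they map to disjoint transpositions of $S_4$. Suppose that $s,s'\in D$ are opposite in $G_1$. After conjugating $s'$ by $L_1$, their product has order $4$ in $G_1$. So no conjugation by $L_j$ can give it order $3$ in $G_j$, for $j\ne1$. By the proof of Lemma~\ref{almost}, $G_j$ is then also $P\Omega_8^+(3).S_4$, and $s,s'$ are opposite in $G_j$.

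A transposition of $S_4$ is disjoint from exactly one other. So two elements of $D$ with the same image in one $G_i/L_i$ have the same image in all of them. An element of $G$ which is trivial in one of these quotients therefore centralizes all transpositions in each of them, and is trivial in each. This is (f). Conversely, in (f) the order of $ss'$ divides $6$, $4$ or $3$ according as the images of $s,s'$ in $S_4$ are equal, disjoint or non-commuting.~\qed

\medskip
{\em Proof of Corollary~$\ref{three}$.} By Sakuma's theorem the group is generated by a set of $6$-transpositions. Let $S^k$ be a non-abelian chief factor. If $k=1$, some generator induces a good involution on $S$, and Theorem~\ref{one} applies. If $k>1$, some generator interchanges two factors, and $S$ is $A_5$ or $A_6$ as above. The nineteen sporadic groups in Table~2 are those involved in $M$, other than $Th$.

Conversely, by Lemma~\ref{sections} each of the nineteen is a quotient of a subgroup $H\le M$ generated by $H\cap2A$. The axes of these involutions generate a subalgebra of the Monster algebra. The kernel of the action of $H$ on it fixes the axes, so it is central in $H$. The induced group has a Majorana representation and the required composition factor.~\qed

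\end{document}
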